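\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\mathbf{f}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[A short proof of existence and local uniqueness]
{A short proof of the existence and local uniqueness of bubbling solutions
for critical poly-harmonic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 35B40; Secondary 35J30, 35B33}
\keywords{Infinitely many bubbles, poly-harmonic equations, local uniqueness,
periodicity, Riesz potentials}

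\begin{abstract}
This paper concerns the equation
\[
(-\Delta)^m u=K(x)u^{\frac{N+2m}{N-2m}},\qquad u>0\quad\text{in }\R^N,
\]
with $N>2m+2$ and $K$ periodic in $k<\frac{N-2m}{2}$ variables. Guo, Peng and
Yan showed that it has solutions which blow up at infinitely many lattice
points, and that these solutions are locally unique. We obtain both statements
from one contraction argument. A partition of unity turns the equation into a
weakly coupled system of one-bubble integral equations, and after a
normalization this system converges to a limit with a non-degenerate zero.
No boundary Pohozaev identities and no linear theory around a sum of bubbles
are needed, and the proof of uniqueness uses no rate of convergence to the
bubbles.
\end{abstract}

\maketitle

\section{Introduction}

Let $m\ge1$ be an integer and $N>2m+2$. The subject of this paper is the
critical equation
\[
(-\Delta)^m u=K(x)u^{p},\qquad u>0\quad\text{in }\R^N,
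\qquad p=\frac{N+2m}{N-2m}.\tag{$P$}
\]

For $m=1$ this is the equation of prescribed scalar curvature. Solutions with
finitely many bubbles were found for periodic $K$ by Li \cite{L1,L2}. For
radial $K$, Wei and Yan \cite{WY} produced solutions with arbitrarily many
bubbles by working in weighted supremum norms. Li, Wei and Xu \cite{LWX} placed
infinitely many bubbles on a lattice of dimension $k<\frac{N-2}2$, and proved
that this bound on $k$ is sharp. For bubbles along a line, local uniqueness and
periodicity are due to Deng, Lin and Yan \cite{DLY}.

Guo, Peng and Yan \cite{GPY} (see also \cite{GPY2}) obtained existence, local
uniqueness and periodicity for all $m$ and all $k<\frac{N-2m}2$. They prove
existence by a finite dimensional reduction, followed by a limit in the number
of bubbles. Uniqueness takes a second and longer argument. Rates of convergence
are derived for the error term, the centers and the heights. The normalized
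difference of two solutions is then expanded in derivatives of the Green
function, and inserted in local Pohozaev identities whose boundary terms contain
derivatives up to order $2m-1$. Local Pohozaev identities are also the main tool
in later work on the fractional equation \cite{GNNT} and on non-degeneracy
\cite{GMPY}.

Our aim is to prove the theorems of \cite{GPY} by one short argument. Throughout,
\[
d=N-2m,\qquad 1\le k<\tau<\frac d2,\qquad \br y=1+|y|,
\]
where $k$ is an integer and $\tau$ is any fixed number in this range. The
hypotheses on $K$ are the following.

\smallskip
$(A_1)$ $K$ is bounded and non-negative.

$(A_2)$ $K\in C^1(\R^N)$ has period $1$ in each of $x_1,\dots,x_k$.

$(A_3)$ $K(0)=1$ and $\nabla K(x)=\nabla Q(x)+o(|x|^{\beta-1})$ as $x\to0$, where
\[
Q(x)=\sum_{l=1}^Na_l|x_l|^\beta,\qquad d<\beta<N,\qquad a_l\ne0,\qquad
\sum_{l=1}^Na_l<0 .
\]
These follow from the hypotheses of \cite{GPY} after the normalization
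$K(0)=1$. That normalization is implicit there, and amounts to multiplying $u$
by a constant.

Let $\tilde P_j$, $j\in J$, be distinct points of
$\mathbb Z^k\times\{0\}\subset\R^N$. The set $J$ has at least two elements and
may be infinite. As in \cite{GPY}, we require
\begin{equation}\label{points}
\sup_j\sum_{i\ne j}|\tilde P_i-\tilde P_j|^{-\tau}
\le C\inf_j\sum_{i\ne j}|\tilde P_i-\tilde P_j|^{-\tau},
\end{equation}
and put $P_j=L\tilde P_j$, where the integer $L$ tends to infinity, possibly
along a subsequence. The bubbles
\[
U_{\xi,t}(x)=\Bigl(\prod_{h=-m}^{m-1}(N+2h)\Bigr)^{\frac d{4m}}
\Bigl(\frac{t}{1+t^2|x-\xi|^2}\Bigr)^{d/2},\qquad U=U_{0,1},
\]
solve $(P)$ with $K\equiv1$. A \emph{frame} is a family of centers
$x_j=x_{j,L}\in\R^N$ and heights $\mu_j=\mu_{j,L}>0$ such that, as $L\to\infty$,
\begin{equation}\label{frame}
\sup_j|x_j-P_j|\to0,\qquad \mu:=\inf_j\mu_j\to\infty,\qquad
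\sup_j\mu_j\le C\mu .
\end{equation}
To a frame we attach the functions
\[
S_s(x)=\sum_j\br{\mu_j(x-x_j)}^{-s},\qquad
\sigma(x)=\min\Bigl\{1,\ \inf_j
\Bigl(\frac{\br{\mu_j(x-x_j)}}{\mu_j}\Bigr)^{\tau-1}\Bigr\},
\]
and the norm of \cite{LWX,GPY},
\[
\|\phi\|_*=\sup_{x}\Bigl(\sigma(x)\sum_j\mu_j^{d/2}
\br{\mu_j(x-x_j)}^{-\frac d2-\tau}\Bigr)^{-1}|\phi(x)| .
\]
Solutions $u_L$ of $(P)$ are called \emph{bubbling solutions} if, for some frame,
\begin{equation}\label{bubbling}
\Bigl\|u_L-\sum_jU_{x_j,\mu_j}\Bigr\|_*\to0\qquad\text{as }L\to\infty .
\end{equation}

The three theorems below are those of \cite{GPY}. In all of them
$(A_1)$--$(A_3)$ and \eqref{points} are assumed.

\begin{theorem}\label{exist}
For all large $L$ there are bubbling solutions $u_L$ of $(P)$. Their frame
satisfies
\[
\sup_j\bigl|\mu_{j,L}L^{-\frac d{\beta-d}}-b_j\bigr|\to0,
\]
where the numbers $b_j$ do not depend on $L$ and lie between two positive
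constants.
\end{theorem}

The main statement is local uniqueness. It assumes no relation between the
heights and $L$, and no relation between the frames of the two solutions.

\begin{theorem}\label{main}
Any two sequences $u_L^{(1)}$, $u_L^{(2)}$ of bubbling solutions of $(P)$
coincide for all large $L$.
\end{theorem}

\begin{theorem}\label{period}
If $\{\tilde P_j\}=\mathbb Z^k\times\{0\}$, then bubbling solutions $u_L$ have
period $L$ in each of the first $k$ variables, for all large $L$.
\end{theorem}

\begin{remark}
In \cite{GPY} the heights are taken to be large, which we have written as
$\mu\to\infty$. A positive lower bound for $\mu$ would be an equivalent
hypothesis. Indeed, suppose that $\mu$ stayed between two positive constants
along a subsequence, and fix $j$. By \eqref{bubbling}, a subsequence of
$u_L(P_j+\cdot)$ would converge locally uniformly to a bubble. This bubble would
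solve $(P)$, so that $K\equiv1$, contrary to $(A_3)$.
\end{remark}

The proof has three steps. First, we cut the right-hand side $Ku^p$ into pieces
$f_j$ by a partition of unity with algebraic tails. After rescaling, $(P)$
becomes a system $f_j=v_j^p+g_j$, where $v_j$ is the Riesz potential of $f_j$
and the coupling $g_j$ is small. Only the linearization at one bubble is then
needed. Second, each equation of this system holds on all of $\R^N$, so its
Pohozaev identities have no boundary terms. They say that $g_j$ is exactly
orthogonal to the infinitesimal translations and dilation of $v_j$. We may
therefore divide them by the size of $g_j$ and pass to the limit, knowing only
that $v_j\to U$. Third, we put these divided identities in place of the $N+1$
degenerate components of each equation. The resulting map converges, in
Lipschitz norm on a fixed ball, to a map with a non-degenerate zero. It has
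exactly one zero nearby, and every bubbling solution produces that zero.

Several ingredients have precedents. Integral representations and Pohozaev
identities in integral form were used for equations of all orders by Jin, Li and
Xiong \cite{JLX}. Removing Lagrange multipliers by Pohozaev identities is the
method of Peng, Wang and Yan \cite{PWY}. Replacing an equation by a coupled
system is common in gluing constructions, for instance \cite{DKW}. The treatment
of infinitely many bumps by a contraction in a supremum norm goes back at least
to Angenent \cite{An}. For perturbation from the manifold of bubbles see
\cite{AGP}. The H\"older inequality in Lemma~\ref{sums} is taken from
\cite{WY,GPY}. The equations for the heights, and the role of $\beta>d$ in
solving them, appear in \cite{LWX,DLY,GPY}. What is added here is the particular
splitting, and the observation that it leads to a single regular perturbation
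problem which yields uniqueness together with existence. Apart from textbook
facts we quote only the non-degeneracy of one bubble, which \cite{GPY} also uses.
It is stated in Appendix~A.

In Section~2 we set up the system, solve it, and prove Theorem~\ref{exist}.
Section~3 contains the proofs of Theorems~\ref{main} and~\ref{period}.
Appendix~A collects three standard lemmas. Appendix~B estimates the constructed
solution in the norm $\|\cdot\|_*$, and is not needed for uniqueness.

\section{Existence of solutions with infinitely many bubbles}

From now on $L$ is large. Constants do not depend on $L$ or $j$, and limits as
$L\to\infty$ are uniform in $j$. Integrals are over $\R^N$. We often use
$pd=N+2m$, $(p-1)d=4m$ and $(p+1)d=2N$.

Let $X_s$ be the Banach space of continuous functions on $\R^N$ with
$\|f\|_s=\sup\br y^s|f(y)|<\infty$. Clearly, for $s<s'$,
\begin{equation}\label{principle}
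\|f_L\|_{s'}\le C\ \text{ and }\ f_L\to0\text{ locally uniformly}
\quad\Longrightarrow\quad\|f_L\|_s\to0 .
\end{equation}
Let $c|y|^{-d}$ be the fundamental solution of $(-\Delta)^m$, and let
$Gf=c|\cdot|^{-d}*f$. Thus $U_{\xi,t}=G(U_{\xi,t}^p)$. Finally, put
\[
D_0=y\cdot\nabla+\frac d2,\qquad D_l=\frac\partial{\partial y_l}\quad(1\le l\le N).
\]

\subsection{Reduction to a weakly coupled system}

Fix any frame. Since $\tau<d/2$ and $\beta<N$, we can choose $\delta\in(0,m)$
with
\[
N+2\delta\le pd-(p-1)\tau,\qquad \beta+2\delta\le N .
\]
The functions
\[
\chi_j(x)=\frac{\br{\mu_j(x-x_j)}^{-N-2\delta}}{S_{N+2\delta}(x)}
\]
form a partition of unity. Lemma~\ref{sums}(iii) gives
$S_d^p\le CS_{N+2\delta}$, that is,
\begin{equation}\label{key}
\chi_j(x)S_d(x)^p\le C\br{\mu_j(x-x_j)}^{-N-2\delta}.
\end{equation}
We write $K_j(y)=K(x_j+y/\mu_j)$ and $\zeta_j(y)=\chi_j(x_j+y/\mu_j)$.

Our unknown is a family $\f=(f_j)$ in $\mathbf X=\ell^\infty(J;X_{N+\delta})$,
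and $v_j$ always stands for $Gf_j$. By Lemma~\ref{riesz},
\begin{equation}\label{vbound}
\|v_j\|_d+\|\nabla v_j\|_{d+1}\le C\|f_j\|_{N+\delta}.
\end{equation}
Let $\f^0\in\mathbf X$ have all components equal to $U^p$. Fix a closed ball
$\cB$ around $\f^0$ so small that $U/2\le v_j\le2U$ for $\f\in\cB$. Define
\begin{align*}
u[\f](x)&=\sum_j\mu_j^{d/2}v_j\bigl(\mu_j(x-x_j)\bigr),\\
h_j(y)&=\sum_{i\ne j}(\mu_i/\mu_j)^{d/2}v_i\bigl(\mu_i(x_j-x_i+y/\mu_j)\bigr),
\end{align*}
so that $\mu_j^{-d/2}u[\f](x_j+y/\mu_j)=v_j(y)+h_j(y)$. The system to be solved
is
\begin{equation}\label{system}
f_j=\zeta_jK_j(v_j+h_j)^p,\qquad j\in J .
\end{equation}
If $\f\in\cB$ solves \eqref{system}, then $u=u[\f]$ is positive and $C^1$, and
\[
(-\Delta)^mu=\sum_j\mu_j^{pd/2}f_j\bigl(\mu_j(\cdot-x_j)\bigr)
=\sum_j\chi_jKu^p=Ku^p
\]
in distributions. By elliptic regularity, $u$ is a classical solution of $(P)$.

For $\f\in\cB$ set $g_j=\zeta_jK_j(v_j+h_j)^p-v_j^p$, so that \eqref{system}
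reads $f_j=v_j^p+g_j$. To expand $g_j$, define, for $i\ne j$,
\[
\eps_{ij}=(\mu_i\mu_j)^{-d/2}|P_i-P_j|^{-d},\quad
\eps_j=\sum_{i\ne j}\eps_{ij},\quad
\pi_{ij}=\frac{\eps_{ij}}{\eps_j},\quad
H_j=c\sum_{i\ne j}\pi_{ij}\int f_i .
\]
The sums in \eqref{points} have a positive lower bound, and their tails are
uniformly small because $\tau>k$. So every $\tilde P_j$ has a neighbor
$\tilde P_i$ within a fixed distance. Consequently
\begin{equation}\label{eps}
C^{-1}\le\sum_{i\ne j}|\tilde P_i-\tilde P_j|^{-d}\le C,\qquad
C^{-1}\eps\le\eps_j\le C\eps,\qquad\text{where }\eps=(\mu L)^{-d}.
\end{equation}

We say that maps from $\cB$ to a Banach space $Y$ tend to $0$ in $\Lip(\cB,Y)$
if their supremum norms and their Lipschitz constants tend to $0$. The next
lemma contains all that we need about the interaction of the bubbles.

\begin{lemma}\label{expansion}
In any frame, $g_j\to0$ in $\Lip(\cB,X_{N+\delta})$, and
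\begin{equation}\label{gexp}
g_j=(K_j-1)v_j^p+\eps_j\bigl(pv_j^{p-1}H_j+r_j\bigr),
\qquad r_j\to0\ \text{ in }\Lip(\cB,X_{2m+\delta}).
\end{equation}
\end{lemma}

\begin{proof}
Put $e_j=\zeta_j(v_j+h_j)^p-v_j^p$. Then
\[
g_j=(K_j-1)v_j^p+K_je_j,\qquad r_j=\eps_j^{-1}K_je_j-pv_j^{p-1}H_j .
\]
Let a dot denote the derivative with respect to $\f\in\cB$, at fixed $y$, in a
direction of norm at most one. It is enough to prove that
$\|\dot g_j\|_{N+\delta}+\|\dot r_j\|_{2m+\delta}\to0$, uniformly in $\f$ and in
the direction. This controls the Lipschitz constants because $\cB$ is convex. It
controls the supremum norms by Euler's identity, because $g_j$ and $r_j$ are
homogeneous of degree $p$ in $\f$. The quantities $v_j,h_j,H_j$ are linear in
$\f$, and
\[
\dot e_j=p\zeta_j(v_j+h_j)^{p-1}(\dot v_j+\dot h_j)-pv_j^{p-1}\dot v_j .
\]

We claim that, with $\theta=\eps\br y^d$,
\begin{equation}\label{ebound}
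|\dot e_j(y)|\le C\min\{1,\theta\}\br y^{-N-2\delta}.
\end{equation}
By \eqref{vbound}, both $v_j+h_j$ and $|\dot v_j+\dot h_j|$ are at most
$CS_d(x_j+y/\mu_j)$. Hence \eqref{key} gives
$|\dot e_j|\le C\br y^{-N-2\delta}$ everywhere. This proves the claim for
$|y|\ge\mu_jL/3$, where $\theta\ge C^{-1}$. For $|y|\le\mu_jL/3$ we have
$\theta\le C$, and Lemma~\ref{sums}(i) gives
\begin{equation}\label{near}
h_j+|\dot h_j|\le C\eps\le C\theta v_j,\qquad
0\le1-\zeta_j\le C\theta^{(N+2\delta)/d}\le C\theta .
\end{equation}
As $h_j\ge0$ and $|\dot v_j|\le Cv_j$, we get $|\dot e_j|\le C\theta v_j^p$
there, and \eqref{ebound} follows. Thus $\dot g_j$ is bounded in
$X_{N+2\delta}$ and $\dot r_j$ is bounded in $X_{2m+2\delta}$.

Now let $y$ stay in a compact set. Then $K_j\to1$, and $1-\zeta_j=o(\eps)$ by
\eqref{near}. By the last statement of Lemma~\ref{riesz}, the $i$-th term of
$h_j$ is $\eps_{ij}(c\int f_i+o(1))$, uniformly in $i$. So
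$h_j=\eps_j(H_j+o(1))$, and likewise $\dot h_j=\eps_j(\dot H_j+o(1))$. Therefore
\[
\eps_j^{-1}\dot e_j=p(p-1)v_j^{p-2}\dot v_jH_j+pv_j^{p-1}\dot H_j+o(1).
\]
Hence $\dot r_j$ and $\dot g_j$ tend to $0$ locally uniformly, and
\eqref{principle} completes the proof.
\end{proof}

\subsection{Pohozaev type identities and the heights}

\begin{lemma}\label{poho}
For every $\f\in\cB$ and $0\le l\le N$ we have
$\int f_jD_lv_j=\int v_j^pD_lv_j=0$. In particular, a solution $\f\in\cB$ of
\eqref{system} satisfies
\begin{equation}\label{balance}
\int g_j\,D_lv_j=0,\qquad j\in J,\quad 0\le l\le N .
\end{equation}
\end{lemma}

\begin{proof}
Applying $D_l$ in the variable $y$, we find
\[
D_0|y-z|^{-d}=-\frac d2\,\frac{|y|^2-|z|^2}{|y-z|^{d+2}},\qquad
D_l|y-z|^{-d}=-d\,\frac{y_l-z_l}{|y-z|^{d+2}}\quad(l\ge1).
\]
These kernels are antisymmetric in $(y,z)$. Their integrals against
$f_j(y)f_j(z)$ converge absolutely by \eqref{conv}, so they vanish. This is the
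first identity. The second follows from \eqref{vbound} and
\[
(p+1)v^pD_0v=\operatorname{div}(yv^{p+1}),\qquad
(p+1)v^pD_lv=\partial_l(v^{p+1})\quad(l\ge1).\qedhere
\]
\end{proof}

Since $2m+d=N$, \eqref{vbound} gives
\begin{equation}\label{pairing}
\Bigl|\int g\,D_lv_j\Bigr|\le C\|g\|_{2m+\delta}\|f_j\|_{N+\delta}.
\end{equation}
So the remainder $r_j$ will be negligible in \eqref{balance}. The main terms are
computed by integration by parts. If $v=v_j$, $l\ge1$ and
$|q|+\br y|\nabla q|\le C\br y^\beta$, then
\begin{equation}\label{parts}
\begin{aligned}
\int qv^pD_0v&=-\frac1{p+1}\int(y\cdot\nabla q)\,v^{p+1},
&\qquad\int pv^{p-1}D_0v&=-\frac d2\int v^p,\\
\int qv^pD_lv&=-\frac1{p+1}\int(\partial_lq)\,v^{p+1},
&\int pv^{p-1}D_lv&=0 .
\end{aligned}
\end{equation}
This leads to the constants
\[
A=-\frac\beta{p+1}\int QU^{p+1},\qquad B=\frac{cd}2\Bigl(\int U^p\Bigr)^2 .
\]
Both are positive, since $\sum a_l<0$. Put $\lambda=L^{d/(\beta-d)}$.

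\begin{lemma}\label{heights}
There are numbers $b_j>0$, independent of $L$ and with
$\sup_j|\log b_j|<\infty$, such that the heights $\mu_j=\lambda b_j$ satisfy
$\mu_j^\beta\eps_j=A/B$ for all $j$. In any frame with
$\mu_j^\beta\eps_j\to A/B$, we have $\mu_j/(\lambda b_j)\to1$.
\end{lemma}

\begin{proof}
Write $\mu_j=\lambda e^{-s_j}$ with $s\in\ell^\infty(J)$. Then
\[
\log\Bigl(\frac BA\mu_j^\beta\eps_j\Bigr)
=\Bigl(\beta-\frac d2\Bigr)\bigl(\Theta_j(s)-s_j\bigr),\qquad
\Theta_j(s)=\frac2{2\beta-d}\log\Bigl(\frac BA\sum_{i\ne j}
\frac{e^{ds_i/2}}{|\tilde P_i-\tilde P_j|^{d}}\Bigr).
\]
By \eqref{eps}, $\Theta$ maps $\ell^\infty(J)$ into itself. Its Lipschitz
constant is at most $d/(2\beta-d)<1$. (This is the classical contraction in
Thompson's metric \cite{T}.) So $\Theta$ has a fixed point $s^*$, and
$\|s-s^*\|_\infty\le C\|\Theta(s)-s\|_\infty$ for all $s$. Take
$b_j=e^{-s_j^*}$.
\end{proof}

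We call $x_j=P_j$, $\mu_j=\lambda b_j$ the \emph{standard frame}. In this frame
the weights $\pi_{ij}$ do not depend on $L$.

\subsection{Proof of the existence theorem}

\begin{proposition}\label{solve}
There is $\nu>0$ such that, in the standard frame and for all large $L$, system
\eqref{system} has exactly one solution $\f_L$ with $\|\f_L-\f^0\|\le\nu$.
Moreover, $\f_L\to\f^0$ in $\mathbf X$.
\end{proposition}

\begin{proof}
We use the splitting $X_{N+\delta}=X_{N+\delta}^\perp\oplus E$ and the operator
$T$ of Lemma~\ref{linear}. Let $\Pi$ be the projection onto the first summand.
Define $\cF_L$ from $\cB$ to
$\mathbf Y=\ell^\infty(J;X_{N+\delta}^\perp\times\R^{N+1})$ by
\[
\cF_L(\f)_j=\Bigl(\Pi\bigl(f_j-v_j^p-g_j\bigr),\
\Bigl(\mu_j^\beta\int g_jD_lv_j\Bigr)_{0\le l\le N}\Bigr).
\]

\textbf{Step 1.} \emph{Near $\f^0$, the zeros of $\cF_L$ are the solutions of
\eqref{system}.} A solution is a zero by \eqref{balance}. Conversely, at a zero
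the function $f_j-v_j^p-g_j$ lies in $E$, and by Lemma~\ref{poho} it is
orthogonal to every $D_lv_j$. The matrix
$\bigl(\int U^{p-1}D_{l'}U\,D_lv_j\bigr)_{l,l'}$ is an invertible Gram matrix
when $v_j=U$. It stays invertible for $\f$ in a fixed neighborhood of $\f^0$,
and there we conclude that $f_j-v_j^p-g_j=0$.

\textbf{Step 2.} \emph{The limit of $\cF_L$.} In the standard frame,
$\mu_j^\beta|K_j-1|\le C|y|^\beta$ on $\R^N$, and $\mu_j^\beta(K_j-1)\to Q$
locally uniformly. Since $\beta+2\delta\le N$, \eqref{principle} shows that
$\mu_j^\beta(K_j-1)U^p\to QU^p$ in $X_{2m+\delta}$. Together with \eqref{gexp}
and $\mu_j^\beta\eps_j=A/B$, this gives
\begin{equation}\label{limit}
\mu_j^\beta g_j\to\Gamma_j:=Qv_j^p+\frac AB\,pv_j^{p-1}H_j
\qquad\text{in }\Lip(\cB,X_{2m+\delta}).
\end{equation}
By Lemma~\ref{expansion} and \eqref{pairing}, $\cF_L\to\cF$ in
$\Lip(\cB,\mathbf Y)$, where
\[
\cF(\f)_j=\bigl(\Pi(f_j-v_j^p),\,(M_{jl})_{0\le l\le N}\bigr),\qquad
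M_{jl}=\int\Gamma_jD_lv_j .
\]
The map $\cF$ does not depend on $L$. It is of class $C^1$, because $v_j/U$
takes its values in $[\frac12,2]$, where all powers are smooth.

\textbf{Step 3.} \emph{$\cF(\f^0)=0$, and $\cF'(\f^0)$ is an isomorphism.} The
first component of $\cF$ vanishes at $\f^0$. Its derivative there acts as $T$ on
each $f_j$. By Lemma~\ref{linear}, this derivative is zero on $\ell^\infty(J;E)$
and is an automorphism of $\ell^\infty(J;X_{N+\delta}^\perp)$. So $\cF'(\f^0)$
is block triangular, and it remains to study $M=(M_{jl})$ along
$\ell^\infty(J;E)$.

The derivative of $(\xi,t)\mapsto U_{\xi,t}^p$ at $(0,1)$ maps $\R^{N+1}$
isomorphically onto $E$. We therefore take $f_j=U_{\xi_j,t_j}^p$. By
\eqref{parts} and $\int U_{\xi,t}^p=t^{-d/2}\int U^p$,
\begin{align*}
M_{jl}&=-\frac1{p+1}\int(\partial_lQ)(\xi_j+y/t_j)\,U^{p+1}\qquad(l\ge1),\\
M_{j0}&=-\frac\beta{p+1}\int Q(\xi_j+y/t_j)\,U^{p+1}
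-A\sum_{i\ne j}\pi_{ij}(t_it_j)^{-d/2}.
\end{align*}
Since $\nabla Q$ is odd and $\sum_{i\ne j}\pi_{ij}=1$, these expressions vanish
when all $(\xi_j,t_j)$ equal $(0,1)$. Their derivatives at that point are
\begin{align}
\dot M_{jl}&=-\frac{\beta(\beta-1)a_l}{p+1}
\Bigl(\int|y_l|^{\beta-2}U^{p+1}\Bigr)\dot\xi_{j,l}\qquad(l\ge1),\notag\\
\dot M_{j0}&=-A\Bigl(\bigl(\beta-\tfrac d2\bigr)\dot t_j
-\tfrac d2\sum_{i\ne j}\pi_{ij}\dot t_i\Bigr).\label{dilation}
\end{align}
The first operator is invertible on bounded sequences because $a_l\ne0$. The
second is invertible by a Neumann series, because $\beta-\frac d2>\frac d2$.

\textbf{Step 4.} By Steps 2 and 3, if $\nu$ is small and $L$ is large, the map
\[
\f\mapsto\f-\cF'(\f^0)^{-1}\cF_L(\f)
\]
has Lipschitz constant at most $\frac12$ on the ball $\|\f-\f^0\|\le\nu$. It
moves the center by $o(1)$. So it has exactly one fixed point in this ball, at
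distance $o(1)$ from $\f^0$. The proposition now follows from Step 1.
\end{proof}

\begin{remark}
The interaction contributes to \eqref{dilation} at leading order, because
$\int U^{p-1}D_0U\ne0$ by \eqref{parts}. This contribution is absent from
Section~3.3 of the preprint \cite{GPY}, where the estimate of the coefficient
$A_{j,L,0}$ treats that integral as zero. The inequality $\beta>d$ is what makes
it harmless.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{exist}]
The function $u_L=u[\f_L]$, formed in the standard frame, solves $(P)$. By
Proposition~\ref{error} it satisfies \eqref{bubbling}, in a frame whose heights
are $(1+o(1))\lambda b_j$.
\end{proof}

\section{Local uniqueness and periodicity}

We show that every sequence of bubbling solutions equals $u[\f_L]$ for large
$L$. From \eqref{bubbling} we use only the following two consequences, which
hold by Lemma~\ref{sums} because $\sigma\le1$:
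\begin{equation}\label{weak}
u_L\le C\mu^{d/2}S_{\frac d2+\tau},\qquad
\mu_j^{-d/2}u_L(x_j+y/\mu_j)\to U(y)\quad\text{locally uniformly in }y .
\end{equation}

\subsection{The bubbling solutions}

\begin{lemma}\label{split}
Let $u_L$ be solutions of $(P)$ which satisfy \eqref{weak} in some frame. Then,
in that frame, $u_L=u[\f]$, where $\f$ solves \eqref{system} and $\f\to\f^0$ in
$\mathbf X$.
\end{lemma}

\begin{proof}
Fix $s\in(k,\tau)$ and put $2\eta=(p-1)(\tau-s)$. Suppose that
$u_L\le C\mu^{d/2}S_\gamma$ for some $\gamma\ge\frac d2+\tau$. Then
$p\gamma-(p-1)s\ge\gamma+2m+2\eta$. Lemma~\ref{sums}(iii), followed by
Lemma~\ref{riesz} applied term by term, gives
\begin{equation}\label{boot}
Ku_L^p\le C\mu^{pd/2}S_{\gamma+2m+2\eta},\qquad
G(Ku_L^p)\le C\mu^{d/2}S_{\min\{\gamma+\eta,\,d\}} .
\end{equation}
Take first $\gamma=\frac d2+\tau$. For fixed $L$, the function $u_L-G(Ku_L^p)$
is bounded and annihilated by $(-\Delta)^m$. Its Fourier transform is supported
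at the origin, so it is a bounded polynomial, that is, a constant. The constant
is zero by Lemma~\ref{sums}(ii). Thus $u_L=G(Ku_L^p)$, and finitely many
applications of \eqref{boot} give $u_L\le C\mu^{d/2}S_d$.

Now define
\[
f_j(y)=\mu_j^{-pd/2}\,(\chi_jKu_L^p)(x_j+y/\mu_j).
\]
By \eqref{key}, $\|f_j\|_{N+2\delta}\le C$. Since $\zeta_jK_j\to1$ locally
uniformly, \eqref{weak} shows that $f_j\to U^p$ locally uniformly. So
$\f\to\f^0$ by \eqref{principle}. Finally
$u_L=\sum_jG(\chi_jKu_L^p)=u[\f]$, and the definition of $f_j$ becomes
\eqref{system}.
\end{proof}

\begin{proposition}\label{locate}
In the situation of Lemma~\ref{split}, $\mu_j|x_j-P_j|\to0$ and
$\mu_j/(\lambda b_j)\to1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{heights}, it suffices to show that $\mu_j|x_j-P_j|\to0$ and
$\mu_j^\beta\eps_j\to A/B$, uniformly in $j$. So we take any sequence of pairs
$(L,j)$ with $L\to\infty$, and prove these limits along a subsequence. Put
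\[
\rho=|x_j-P_j|+\frac1{\mu_j},\qquad \kappa=\frac{\rho^{\beta-1}}{\mu_j},\qquad
q_L=\frac{K_j-K_j(0)}\kappa .
\]
We may assume that $(x_j-P_j)/\rho\to\xi$ and $1/(\mu_j\rho)\to t\ge0$, where
$|\xi|+t=1$. Since $\rho\to0$, conditions $(A_2)$ and $(A_3)$ give
\[
\nabla q_L(y)=\rho^{1-\beta}(\nabla K)(x_j-P_j+y/\mu_j)\to(\nabla Q)(\xi+ty)
\]
locally uniformly. Hence $q_L\to q$ locally uniformly, where $q(0)=0$ and
$\nabla q(y)=(\nabla Q)(\xi+ty)$. Moreover $|q_L|\le C\br y^\beta$. For
$|y|\le\mu_j$ this holds because $|\nabla K(x)|\le C|x|^{\beta-1}$ when
$|x|\le2$. For $|y|\ge\mu_j$ it holds because $K$ is bounded and
$\kappa^{-1}\le\mu_j^\beta$.

Insert \eqref{gexp} in \eqref{balance}. Since $\int v_j^pD_lv_j=0$, we may
replace $K_j-1$ by $\kappa q_L$. We use dominated convergence in that term,
which is allowed as $\beta<N$ and $\f\to\f^0$. We use \eqref{pairing} and
\eqref{parts} in the other terms. The result is
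\begin{equation}\label{twoterms}
\kappa\Bigl(\int qU^pD_lU+o(1)\Bigr)=
\begin{cases}
\eps_j\,(B+o(1)),&l=0,\\
o(\eps_j),&l\ge1 .
\end{cases}
\end{equation}
The case $l=0$ shows that $\eps_j\le C\kappa$. The cases $l\ge1$ then give
$\int qU^pD_lU=0$, which by \eqref{parts} means
\[
\int|\xi_l+ty_l|^{\beta-2}(\xi_l+ty_l)\,U^{p+1}=0 .
\]
The left-hand side is an odd and strictly increasing function of $\xi_l$. Hence
$\xi=0$ and $t=1$. It follows that $\mu_j|x_j-P_j|\to0$, that
$\kappa\mu_j^\beta\to1$, and that $q=Q$. Since $\int QU^pD_0U=A$, the case $l=0$
of \eqref{twoterms} now reads $\mu_j^\beta\eps_j\to A/B$.
\end{proof}

\subsection{Local uniqueness}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $u_L$ be bubbling solutions with frame $(x_j,\mu_j)$. By
Proposition~\ref{locate}, the affine change of variables from
$\lambda b_j(x-P_j)$ to $\mu_j(x-x_j)$ tends to the identity, uniformly in $j$.
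Therefore \eqref{weak} also holds in the standard frame. Lemma~\ref{split},
applied in that frame, gives $u_L=u[\f]$, where $\f$ solves \eqref{system} and
$\|\f-\f^0\|\le\nu$ for large $L$. By Proposition~\ref{solve}, $\f=\f_L$. Hence
$u_L^{(1)}=u[\f_L]=u_L^{(2)}$ for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{period}]
Translation by $L$ in one of the first $k$ variables preserves $K$ and permutes
the points $P_j$. It therefore takes bubbling solutions to bubbling solutions,
and Theorem~\ref{main} applies.
\end{proof}

\appendix

\section{Some basic estimates}

\begin{lemma}\label{riesz}
Let $s>2m$, $s\ne N$, and $s'=\min\{s,N\}-2m$. For $f\in X_s$, the function $Gf$
is $C^1$ and
\[
\|Gf\|_{s'}+\|\nabla Gf\|_{s'+1}\le C\|f\|_s .
\]
If $s>N$, then $|y|^dGf(y)\to c\int f$ as $|y|\to\infty$, uniformly for
$\|f\|_s\le1$.
\end{lemma}

\begin{proof}
Let $a\in\{d,d+1\}$, so that $N-s<a<N$. The first statement follows from
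\begin{equation}\label{conv}
\int|y-z|^{-a}\br z^{-s}\,dz\le C\br y^{N-a-\min\{s,N\}} .
\end{equation}
This is clear for $|y|\le1$. For $|y|\ge1$, the region $|z|\ge|y|/2$ contributes
at most $C|y|^{N-a-s}$, by scaling. The region $|z|\le|y|/2$ contributes at most
$C|y|^{-a}\int_{|z|\le|y|}\br z^{-s}\,dz$. This proves \eqref{conv}. If $s>N$
and $a=d$, the first contribution is $o(|y|^{-d})$, while
\[
\int_{|z|\le|y|/2}\bigl|\,|y|^d|y-z|^{-d}-1\bigr|\,\br z^{-s}\,dz\to0
\]
by dominated convergence. This gives the limit.
\end{proof}

\begin{lemma}\label{sums}
In any frame, the following hold for $s>k$ and large $L$.
\begin{itemize}
\item[(i)] If $|x-x_j|\le L/3$, then
$\sum_{i\ne j}\br{\mu_i(x-x_i)}^{-s}\le C(\mu L)^{-s}$.
\item[(ii)] $S_s\le C$ on $\R^N$. For fixed $L$, $S_s(0,\dots,0,r)\to0$ as
$r\to\infty$.
\item[(iii)] $S_\gamma^p\le CS_{p\gamma-(p-1)s}$ for $\gamma\ge s$.
\end{itemize}
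\end{lemma}

\begin{proof}
If $x_j$ is a center nearest to $x$, then
$|x-x_i|\ge\frac12|x_i-x_j|\ge\frac L3|\tilde P_i-\tilde P_j|$ for all $i$.
Since $\sum_{n\in\mathbb Z^k\setminus\{0\}}|n|^{-s}<\infty$, this gives (i) and
the bound in (ii). The limit in (ii) follows by dominated convergence, because
the distance from $(0,\dots,0,r)$ to $x_i$ is at least $\max\{r,|P_i|\}-1$.
Finally, H\"older's inequality gives
$S_\gamma^p\le S_{p\gamma-(p-1)s}\,S_s^{p-1}$.
\end{proof}

We quote the non-degeneracy of the bubble, due for general $m$ to Bartsch, Weth
and Willem \cite{BWW}; see \cite[Section 2]{CFW} for the spectral description on
the sphere. \emph{If $\phi\in\mathcal D^{m,2}(\R^N)$ solves
$(-\Delta)^m\phi=pU^{p-1}\phi$, then $\phi$ is a linear combination of
$D_0U,\dots,D_NU$.} Define
\begin{gather*}
T\varphi=\varphi-pU^{p-1}G\varphi,\qquad
E=\operatorname{span}\{U^{p-1}D_lU:\ 0\le l\le N\},\\
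X_s^\perp=\Bigl\{\varphi\in X_s:\ \int\varphi\,D_lU=0\text{ for }0\le l\le N\Bigr\}.
\end{gather*}

\begin{lemma}\label{linear}
Let $\frac{N+2m}2<s<N+2m$ and $s\ne N$. Then $X_s=X_s^\perp\oplus E$. The
operator $T$ vanishes on $E$ and is an automorphism of $X_s^\perp$.
\end{lemma}

\begin{proof}
The splitting holds because the Gram matrix
$\bigl(\int U^{p-1}D_lU\,D_{l'}U\bigr)$ is invertible. By Lemma~\ref{riesz}, the
map $\varphi\mapsto U^{p-1}G\varphi$ sends the unit ball of $X_s$ to an
equicontinuous bounded subset of $X_{\min\{s,N\}+2m}$. This exponent exceeds
$s$, so the map is compact on $X_s$ by \eqref{principle}.

Differentiating $U_{\xi,t}=G(U_{\xi,t}^p)$ gives $D_lU=G(pU^{p-1}D_lU)$. Hence
$T$ vanishes on $E$ and, by the symmetry of $G$, maps $X_s$ into $X_s^\perp$.
Suppose that $\varphi\in X_s$ and $T\varphi=0$. Since
$X_s\subset L^{2N/(N+2m)}$, the Hardy--Littlewood--Sobolev inequality shows that
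$G\varphi\in\mathcal D^{m,2}(\R^N)$. Non-degeneracy then gives
$\varphi=pU^{p-1}G\varphi\in E$. So $T$ is injective on $X_s^\perp$, and the
Fredholm alternative applies.
\end{proof}

\section{Estimate of the error term}

The weight $\sigma$ is small near the centers, so \eqref{bubbling} asks for more
than $\f_L\to\f^0$. We obtain it by adjusting the parameters and using
Lemma~\ref{linear} with a second exponent. In this appendix $\mu_j=\lambda b_j$,
$S_d$ refers to the standard frame, and $(f_j)=\f_L$.

\begin{proposition}\label{error}
There are $(\xi_j,t_j)\to(0,1)$ such that $u[\f_L]$ satisfies \eqref{bubbling}
in the frame $\hat x_j=P_j+\xi_j/\mu_j$, $\hat\mu_j=t_j\mu_j$.
\end{proposition}

\begin{proof}
The map $(\xi,t)\mapsto\bigl(\int U_{\xi,t}^pD_lU\bigr)_{0\le l\le N}$ is a
local diffeomorphism at $(0,1)$. Since $f_j\to U^p$, we can choose bubbles
$V_j=U_{\xi_j,t_j}$ with $(\xi_j,t_j)\to(0,1)$ and
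$\varphi_j:=f_j-V_j^p\in X_{N+\delta}^\perp$. Then $G\varphi_j=v_j-V_j$, and
both $v_j/U$ and $V_j/U$ tend to $1$ uniformly on $\R^N$. By \eqref{system} and
the mean value theorem,
\[
|T\varphi_j-g_j|=|v_j^p-V_j^p-pU^{p-1}(v_j-V_j)|\le o(1)\,U^{p-1}|G\varphi_j| .
\]
Put $s=\tau-1\in(0,\frac d2)$. Lemma~\ref{expansion} and \eqref{limit} give
\[
|g_j|\le C\br y^{-N}\min\{1,\eps\br y^d\}\le C(\mu L)^{-s}\br y^{s-N}.
\]
Lemmas~\ref{linear} and~\ref{riesz}, used in $X_{N-s}$, now yield
$\|\varphi_j\|_{N-s}\le C(\mu L)^{-s}+o(1)\|\varphi_j\|_{N-s}$. So we have the
two bounds
\begin{equation}\label{two}
|v_j-V_j|\le o(1)\br y^{-d},\qquad |v_j-V_j|\le C(\mu L)^{-s}\br y^{s-d}.
\end{equation}

Let
\[
\omega=u[\f_L]-\sum_jU_{\hat x_j,\hat\mu_j}
=\sum_j\mu_j^{d/2}(v_j-V_j)\bigl(\mu_j(\cdot-P_j)\bigr),
\]
and let $\sigma$ and $\|\cdot\|_*$ refer to the new frame. The weight in
$\|\cdot\|_*$ is at least $C^{-1}\sigma\mu^{d/2}S_d$. If $|x-P_j|\ge2$ for all
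$j$, then $\sigma(x)=1$, and the first bound in \eqref{two} gives
$|\omega(x)|\le o(1)\mu^{d/2}S_d(x)$. If $|x-P_j|<2$ for some $j$, put
$y=\mu_j(x-P_j)$. Then $\br y\le C\mu$ and $\sigma(x)\ge C^{-1}(\br y/\mu)^s$.
We use the second bound in \eqref{two} for the $j$-th term, and the first bound
with Lemma~\ref{sums}(i) for the others:
\[
\mu^{-d/2}|\omega(x)|\le C(\mu L)^{-s}\br y^{s-d}+C(\mu L)^{-d}
\le CL^{-s}\sigma(x)\br y^{-d}.
\]
Hence $\|\omega\|_*\to0$.
\end{proof}

\end{document}
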